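# The exact failure exponent of weighted $\ell_1$-minimization for measurement matrices of finite variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the non-uniform sparse model, the entries of a signal are non-zero independently, with known probabilities. For Gaussian measurements, Misra and Parrilo gave a sufficient condition under which weighted $\ell_1$-minimization fails with exponentially small probability. We determine the exact exponent of the failure probability for every measurement matrix with i.i.d. centered entries of finite, non-zero variance. It is the larger of two explicit terms. The first does not depend on the distribution of the entries. The second comes from zero or repeated columns and is absent when the distribution has no atoms. In particular, the recovery threshold is universal under a second moment assumption alone. We also prove that the weights recommended by Misra and Parrilo optimize the exponent at every compression ratio and for every such distribution.

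## I. Introduction

Compressed sensing aims to reconstruct a sparse vector $x\in\mathbb R^n$ from $m<n$ linear measurements $y=Ax$. When $A$ is Gaussian, $\ell_1$-minimization does so as soon as $m/n$ exceeds a threshold computed by Donoho [1]. If some entries of $x$ are more likely to be non-zero than others, weighting the norm lowers this threshold. Khajehnejad, Xu, Avestimehr and Hassibi [2] analyzed priors with finitely many classes of entries.

Misra and Parrilo [3] allowed the probabilities and the weights to be samples of shape functions $p$ and $f$, subject to continuity and monotonicity conditions. Their main theorem states that, for Gaussian $A$, negativity of a certain angle exponent implies failure probability at most $e^{-cn}$ for some unspecified $c>0$. They also recommended a weight function, obtained by minimizing an upper bound on a Gaussian width.

Later work has gone in two directions. The first sharpens the Gaussian theory. Amelunxen, Lotz, McCoy and Tropp [4] located the threshold of a general convex program at the statistical dimension of its descent cone. Díaz, Junca, Rincón and Velasco [5] applied this to random supports and arrived at the same weights as [3]. Stojnic [6], [7] computed large deviation rates for a fixed support, for the unweighted and the partial $\ell_1$ programs.

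The second direction concerns non-Gaussian matrices, for which Donoho and Tanner [8] observed the same threshold. Bayati, Lelarge and Montanari [9] proved this for a class of subgaussian matrices. Oymak and Tropp [10] proved it for general convex programs and independent symmetric entries with more than four moments. Abbasi, Salehi and Hassibi [11] treated certain matrices with dependent entries within a row. These universality theorems locate the threshold, but do not determine the rate at which the failure probability decays.

We determine that rate for all i.i.d. centered entries of finite variance. No symmetry, density or higher moment is required. On the shape functions we impose only the following.

**Assumption 1.** The functions $p:[0,1]\to[0,1]$ and $f:[0,1]\to[0,\infty)$ are Riemann integrable, with $\int_0^1pf>0$ and $\int_0^1(1-p)f>0$.

Several ingredients of the proof are borrowed.

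- Replacing rows one at a time by a finite-dimensional central limit theorem is a form of Lindeberg's method, used for perceptron models by Nakajima and Sun [12], after Talagrand.
- The split into compressible and incompressible vectors is standard [13], and random rounding for heavy-tailed matrices follows Livshyts [14].
- Zero and repeated columns are known to govern the singularity of discrete square matrices [15], [16]. Localized vectors likewise explain non-universal large deviations of extreme eigenvalues [17].
- The exponential form of Gordon's inequality is the one used in [6].

Our main step is to carry out the row replacement for small fractional moments of a partition function. The error is then a factor $e^{o(n)}$, so exponentially small probabilities survive the comparison.

Section II states the main theorem. Section III develops the comparison and the two bounds on which it rests, and Section IV combines them. Section V finds the optimal weights, Section VI gives examples, and Section VII concludes. Three auxiliary lemmas are proved in the Appendix.

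## II. Problem Formulation

### A. Notation and parameters

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, and $\Pi_K$ for the projection onto a closed convex set $K$. For compact $K$, let $\ell_K(h)=\max_{v\in K}\langle v,h\rangle$. If $K\subset[-C,C]^n$, then
$$|\ell_K(h)-\ell_K(h')|\le C\|h-h'\|_1. \tag{1}$$

The letters $g$ and $G$ denote a standard Gaussian scalar or vector and a standard Gaussian matrix, independent of everything else. The standard normal density is $\varphi$, and $Q(s)=\int_s^\infty\varphi$. The binary entropy in nats is $H$. A parameter $\sigma\ge1$ is always paired with
$$\theta=\tfrac12(1-\sigma^{-2})\in[0,\tfrac12).$$
Except in Sections III-A and III-B, we assume $m/n\to\alpha\in(0,1)$.

### B. Model of the signal and the measurements

The support $S$ of $x$ contains each $j\in\{1,\dots,n\}$ independently with probability $p_j=p(j/n)$. The non-zero values of $x$ are arbitrary.

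The matrix $A\in\mathbb R^{m\times n}$ is independent of $x$. Its entries are independent copies of a fixed random variable $\xi$ with $\mathbb E\xi=0$ and $\mathbb E\xi^2=1$. With $\xi'$ an independent copy of $\xi$, put
$$q=\max\{\mathbb P(\xi=0),\ \mathbb P(\xi=\xi')\}\in[0,1).$$

### C. Weighted $\ell_1$-minimization

Let $w_j=f(j/n)$ and $W=\sup f$. The failure event $E$ is the event that $x$ is not the unique solution of
$$\min_{x'}\ \sum_jw_j|x'_j|\quad\text{subject to}\quad Ax'=Ax.$$
The subdifferential $K_x$ of the objective at $x$ is the product of the points $w_j\operatorname{sgn}x_j$, $j\in S$, and the intervals $[-w_j,w_j]$, $j\notin S$. Write
$$\ell(h)=\ell_{K_x}(h)=\sum_{j\in S}w_j\operatorname{sgn}(x_j)h_j+\sum_{j\notin S}w_j|h_j|.$$
The objective is convex and piecewise linear, so
$$E=\{\exists h\ne0:\ Ah=0,\ \ell(h)\le0\}. \tag{2}$$

### D. Problem statement

We ask two questions. What is the exponential rate of $\mathbb P(E)$? Which $f$ gives the best rate?

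For $\sigma\ge1$, $\tau\ge0$ and $p\in[0,1]$, define
$$
\begin{aligned}
M(\sigma,\tau,p)&=p\,\mathbb Ee^{\theta(g-\tau)^2}+(1-p)\,\mathbb Ee^{\theta(|g|-\tau)_+^2}\\
&=(1-p)(1-2Q(\tau))+\sigma e^{(\sigma^2-1)\tau^2/2}\big[p+2(1-p)Q(\sigma\tau)\big].
\end{aligned}\tag{3}
$$
The second line follows by completing the square. Set
$$J(\sigma,t)=\int_0^1\log M(\sigma,tf(u),p(u))\,du,\qquad \psi(\alpha)=\inf_{\sigma\ge1,\ t\ge0}\big\{J(\sigma,t)-\alpha\log\sigma\big\},$$
$$D(t)=\int_0^1\Big[p(u)\big(1+t^2f(u)^2\big)+(1-p(u))\,\mathbb E\big(|g|-tf(u)\big)_+^2\Big]du,\qquad \alpha_c=\inf_{t\ge0}D(t).$$
The number $\alpha_c$ is the usual statistical dimension expression for the Gaussian threshold [4], [5].

**Theorem 1.** *Let $p$ and $f$ satisfy Assumption 1, and let $\xi$ have mean zero and variance one.*

*(a) With the convention $\log0=-\infty$,*
$$\lim_{n\to\infty}\frac1n\log\mathbb P(E)=\max\{\psi(\alpha),\ \alpha\log q\}.$$

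*(b) This limit is negative if and only if $\alpha>\alpha_c$.*

*(c) If $\alpha<\alpha_c$, then $\mathbb P(E)\to1$.*

For Gaussian entries $q=0$. In that case Theorem 1 replaces the sufficient condition of [3, Theorem 1] by a necessary and sufficient one, and the unspecified constant by the exact rate $-\psi(\alpha)$. The same rate holds for every atomless $\xi$, even one with no moment beyond the second. The second question is answered by Theorem 4 in Section V.

## III. Analysis of Weighted $\ell_1$-minimization

### A. Comparison with a Gaussian matrix

**Lemma 1.** *Fix $L,b>0$ and let $m\le Ln$. Let $N\subset[-L,L]^n$ satisfy $1\le|N|\le e^{Ln}$. Let $\|z\|\le L\sqrt n$, and suppose that every $v\in N$ vanishes on the support of $z$. For an $m\times n$ matrix $B$, put*
$$F(B)=\frac1n\min_{v\in N}\|Az+Bv\|^2.$$
*Then, uniformly in $m$, $N$ and $z$:*

*(a) $\log\mathbb Ee^{-bF(A)}=\log\mathbb Ee^{-bF(G)}+o(n)$;*

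*(b) if $z=0$, then $\mathbb EF(A)=\mathbb EF(G)+o(n)$.*

*Proof.* Let $a$ be a row of $A$. For fixed $k$,
$$\mathbb EU\Big(\tfrac{\langle a,v^1\rangle}{\sqrt n},\dots,\tfrac{\langle a,v^k\rangle}{\sqrt n}\Big)-\mathbb EU\Big(\tfrac{\langle g,v^1\rangle}{\sqrt n},\dots,\tfrac{\langle g,v^k\rangle}{\sqrt n}\Big)\to0, \tag{4}$$
uniformly over $v^1,\dots,v^k\in[-L,L]^n$ and over functions $U$ with a given bound and Lipschitz constant. Indeed, any sequence of such vectors has a subsequence along which the matrices $(\langle v^i,v^j\rangle/n)$ converge. The Lindeberg sum at level $\varepsilon$ is at most $kL^2\,\mathbb E[\xi^2;|\xi|>\varepsilon\sqrt n/(L\sqrt k)]\to0$. So both random vectors have the same Gaussian limit, and weak convergence implies convergence in the bounded Lipschitz metric.

Fix $\gamma\in(0,1)$, put $\beta=b/\gamma$, and let $Z(B)=\sum_{v\in N}e^{-\beta\|Az+Bv\|^2/n}$. Then
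$$e^{-bF(B)}\le Z(B)^\gamma\le e^{\gamma Ln}e^{-bF(B)}. \tag{5}$$

Change $B$ from $A$ to $G$ one row at a time. At step $i$, condition on all rows of $A$ and $G$ except their $i$th rows $a$ and $g$. The values of $Z$ before and after the step are $Z_0Y_A$ and $Z_0Y_G$, where
$$Y_A=\int e^{-\beta(\langle a,z\rangle+\langle a,v\rangle)^2/n}\,d\nu(v),\qquad Y_G=\int e^{-\beta(\langle a,z\rangle+\langle g,v\rangle)^2/n}\,d\nu(v).$$
The number $Z_0>0$ and the probability measure $\nu$ on $N$ are fixed by the conditioning.

By the support condition, $\langle a,z\rangle$ is independent of $(\langle a,v\rangle)_{v\in N}$. Apply (4) to
$$U(s_1,\dots,s_k)=\mathbb E\prod_{l=1}^k e^{-\beta(\langle a,z\rangle/\sqrt n+s_l)^2}$$
and integrate against $\nu^{\otimes k}$. This gives $\mathbb EY_A^k-\mathbb EY_G^k\to0$. By the Weierstrass theorem,
$$\mathbb E\,\Psi(Y_A)-\mathbb E\,\Psi(Y_G)\to0\quad\text{for every continuous }\Psi:[0,1]\to\mathbb R, \tag{6}$$
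uniformly in $N$, $\nu$ and $z$.

(a) By Jensen's inequality, $\mathbb EY_A^\gamma$ and $\mathbb EY_G^\gamma$ are both at least $e^{-2bL^2}$. By (6), their ratio is therefore $1+o(1)$, uniformly. Multiplying over the $m$ steps gives $\mathbb EZ(A)^\gamma=e^{o(n)}\mathbb EZ(G)^\gamma$. Now use (5) and let $\gamma\downarrow0$.

(b) For $T>0$, write
$$-\log Y=\min(-\log Y,T)+(-\log Y-T)_+.$$
The first term is covered by (6). With $X_v=\langle a,v\rangle/\sqrt n$, Jensen's inequality bounds the second term, for $Y=Y_A$, by $\int(\beta X_v^2-T)_+\,d\nu(v)$. By (4) and equality of second moments,
$$\mathbb E(\beta X_v^2-T)_+=\beta\,\mathbb EX_v^2-\mathbb E\min(\beta X_v^2,T)\le\mathbb E(\beta L^2g^2-T)_++o(1).$$
The same bound applies to $Y_G$. Letting $T\to\infty$ shows that $\mathbb E\log Y_A-\mathbb E\log Y_G\to0$ uniformly. Hence $\mathbb E\log Z(A)=\mathbb E\log Z(G)+o(n)$. Take logarithms in (5) and let $\gamma\downarrow0$. ∎

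### B. An upper bound for a fixed signal

We allow a general convex set and approximate null vectors, because Section IV also applies the result to $A^T$.

**Theorem 2.** *Fix $C\ge1$, $\sigma>1$ and $\varepsilon>0$. There are $\eta>0$ and $n_0$ such that, for all $n\ge n_0$, all $n/C\le m\le Cn$, and every non-empty compact convex $K\subset[-C,C]^n$,*
$$\mathbb P\big(\exists h:\ \|h\|=\sqrt n,\ \ell_K(h)\le0,\ \|Ah\|\le\eta n\big)\le(q+\varepsilon)^m+e^{\varepsilon n}\sigma^{-m}\,\mathbb Ee^{\theta\operatorname{dist}^2(g,K)}.$$

The proof uses three lemmas, whose proofs are in the Appendix.

**Lemma 2.** *Let $\eta,\gamma\in(0,1]$.*

*(a) For every $h\in\mathbb R^n$ and every matrix $B$ with $n$ columns, there is $\tilde h\in\eta\mathbb Z^n$ with*
$$\|\tilde h-h\|_\infty<\eta,\qquad\|B(\tilde h-h)\|\le\eta\|B\|_F,\qquad|\operatorname{supp}\tilde h|\le2\|h\|_1/\eta.$$

*(b) At most $(45/(\gamma^2\eta))^{\lceil\gamma n\rceil}$ points of $\eta\mathbb Z^n$ have norm at most $2\sqrt n$ and at most $\gamma n$ non-zero entries.*

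**Lemma 3.** *For every $\varepsilon>0$ there is $r_0>0$ such that a row $a$ of $A$ satisfies $\mathbb P(|\langle a,v\rangle|\le r_0)\le q+\varepsilon$ for all $n$ and all unit vectors $v\in\mathbb R^n$.*

**Lemma 4** (cf. [6])**.** *Let $K\subset\mathbb R^n$ be compact and convex, and let $T$ be a non-empty finite set of unit vectors on which $\ell_K\le\Delta$. Let $G$ be $k\times n$, and put $X=\min_{v\in T}\|Gv\|$ and $c=(\sigma-\sigma^{-1})\sqrt k$ with $\sigma>1$. Then*
$$\mathbb Ee^{-cX}\le e^{c\Delta+o(k)}\sigma^{-k}\,\mathbb Ee^{\theta\operatorname{dist}^2(g,K)},$$
*where the $o(k)$ term depends only on $k$ and $\sigma$.*

*Proof of Theorem 2.* We may assume $q+\varepsilon<1$. Constants are chosen in the order $\mu,\eta_0,\rho,b,\eta,L$. First take $\mu\in(0,\frac14)$ with
$$e^{H(2\mu)}(q+\varepsilon/4)^{1-2\mu}\le q+\varepsilon/2,\qquad CH(\mu)+\mu+C\mu\log\sigma\le\varepsilon/4. \tag{7}$$

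**1) Removing long rows.** By the weak law of large numbers, a row has squared norm above $2n$ with probability $\pi_n\to0$. More than $\mu m$ rows do so with probability at most $2^m\pi_n^{\mu m}$, which decays faster than every exponential.

Outside this event there is a set $I$ of $\lceil(1-\mu)m\rceil$ rows whose submatrix satisfies $\|A_I\|_F\le\sqrt{2C}\,n$. Put $C_1=1+\sqrt{2C}$. Let $h$ be as in the theorem, and let $\eta'\in[\eta,\frac12]$. Lemma 2(a), with mesh $\eta'$ and $B=A_I$, gives $\tilde h$ with
$$\tfrac12\sqrt n\le\|\tilde h\|\le2\sqrt n,\qquad\|A_I\tilde h\|\le C_1\eta'n. \tag{8}$$

**2) Vectors with $\|h\|_1\le\rho n$.** Take $r_0$ from Lemma 3 for $\varepsilon/4$. Choose $\eta_0\le\frac12$ with $4C_1^2\eta_0^2/r_0^2\le\mu/C$. We will have $\eta\le\eta_0$, and here we round with mesh $\eta_0$.

By (8), at most $4C_1^2\eta_0^2n/r_0^2\le\mu m$ rows $a_i$ with $i\in I$ satisfy $|\langle a_i,\tilde h\rangle|>r_0\|\tilde h\|$. So at most $2\mu m$ rows of $A$ do. For a fixed $\tilde h$, Lemma 3 and (7) bound the probability of this by $(q+\varepsilon/2)^m$.

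The vector $\tilde h$ has at most $2\rho n/\eta_0$ non-zero entries. By Lemma 2(b), we can fix $\rho>0$ so small that the union bound over all such $\tilde h$ is at most $(q+3\varepsilon/4)^m$ for large $n$.

**3) Vectors with $\|h\|_1>\rho n$.** Choose $b$, and then $\eta\le\min(\eta_0,\rho/4)$, so that
$$\frac{C\sigma^2}{b\rho^2}\le\frac\varepsilon4,\qquad bC_1^2\eta^2+\frac{4C^{3/2}\sigma\eta}{\rho}\le\frac\varepsilon4. \tag{9}$$
Round with mesh $\eta$. Write $\tilde h=z+v$, where $z$ retains the entries of modulus greater than $L$. Then $|\operatorname{supp}z|\le4n/L^2$ and $\|z\|_1\le4n/L$. By Lemma 2(b), we can fix $L\ge4/\eta$ so that there are at most $e^{\mu n}$ possible vectors $z$ for large $n$.

Since $\|v-h\|_1\le2\eta n$, we have $\|v\|_1\ge\rho n/2$. Together with (1), this gives
$$\tfrac\rho2\sqrt n\le\|v\|\le2\sqrt n,\qquad\|v\|_\infty\le L,\qquad\ell_K(v)\le2C\eta n. \tag{10}$$
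Let $N_z$ be the set of $v\in\eta\mathbb Z^n$ that satisfy (10) and vanish on $\operatorname{supp}z$. It has at most $(45/\eta)^n$ points.

Fix a deterministic pair $(I,z)$ with $N_z\neq\emptyset$. Define $F$ as in Lemma 1, for the matrix $A_I$ and the set $N_z$. By (8), the event to be bounded is $F(A_I)\le C_1^2\eta^2n$. Markov's inequality and Lemma 1(a), with a larger constant in place of $L$, give
$$\mathbb P\big(F(A_I)\le C_1^2\eta^2n\big)\le e^{bC_1^2\eta^2n+o(n)}\,\mathbb Ee^{-bF(G)}. \tag{11}$$

We now remove $z$ at the cost of one row. Condition on $A_Iz$, and project onto a subspace of dimension $k=|I|-1$ orthogonal to it. The projection of $G$ is a standard Gaussian $k\times n$ matrix. Hence $F(G)\ge\rho^2X^2/4$, where $X$ is as in Lemma 4 with
$$T=\{v/\|v\|:v\in N_z\},\qquad\Delta=4C\eta\sqrt n/\rho.$$
We have $b\rho^2X^2/4\ge cX-c^2/(b\rho^2)$ and $c\le\sigma\sqrt{Cn}$. By Lemma 4 and (9), the right side of (11) is at most
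$$e^{\varepsilon n/2+o(n)}\sigma^{-(1-\mu)m}\,\mathbb Ee^{\theta\operatorname{dist}^2(g,K)}.$$

There are at most $e^{mH(\mu)+\mu n}$ pairs $(I,z)$. By (7), their total contribution is at most the second term in the theorem for large $n$. Steps 1 and 2 together contribute at most the first term. ∎

### C. Gaussian failure with a margin

To transfer a lower bound through Lemma 1, we need null vectors with bounded entries along which the objective decreases strictly. For $\kappa\ge0$, define the closed convex cone
$$\mathcal C_\kappa=\{h:\ \ell(h)+\kappa n\|h\|_\infty\le0\}.$$
With $G$ of size $m\times n$, let $P_n(\kappa)=\mathbb P(\ker G\cap\mathcal C_\kappa\ne\{0\})$. This probability includes the randomness of $x$.

**Theorem 3.** *The function $\psi$ is finite and continuous on $(0,1)$. It vanishes for $\alpha\le\alpha_c$. For $\alpha>\alpha_c$ it is negative, and its defining infimum is attained with $\sigma>1$ and $t>0$. Moreover:*

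*(a) for every $\varepsilon>0$ there is $\kappa>0$ such that $P_n(\kappa)\ge e^{n(\psi(\alpha)-\varepsilon)}$ for large $n$;*

*(b) if $\alpha<\alpha_c$, there is $\kappa>0$ such that $P_n(\kappa)\to1$.*

We use the following known facts.

**Lemma 5** ([4, Section 5], [18, Section 2 and Corollary 3.2])**.** *Let $\mathcal C\subset\mathbb R^n$ be a closed convex cone. Let $V\in\{0,\dots,n\}$ be distributed according to its conic intrinsic volumes. Then:*

*(i) $\|\Pi_{\mathcal C}g\|^2$ has the law of a chi-square variable with $V$ degrees of freedom, so that $\mathbb E\sigma^V=\mathbb Ee^{\theta\|\Pi_{\mathcal C}g\|^2}$;*

*(ii) $\mathbb P(V=n)=\mathbb P(g\in\mathcal C)$;*

*(iii) $\mathbb P(\ker G\cap\mathcal C\ne\{0\})\ge\mathbb P(V>m)$.*

Part (iii) combines the Crofton formula with the interlacing inequality. It is immediate when $\mathcal C$ is a subspace.

Given $x$, let $V_\kappa$ be this variable for $\mathcal C_\kappa$. Intrinsic volumes are unchanged by coordinate reflections, so in this subsection we take all signs of $x$ positive.

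For $t\ge0$, let $r=g-\Pi_{tK_x}g$. Then $r_j=g_j-tw_j$ for $j\in S$, and $r_j=\operatorname{sgn}(g_j)(|g_j|-tw_j)_+$ otherwise. Independence and convergence of Riemann sums give
$$\mathbb Ee^{\theta\operatorname{dist}^2(g,tK_x)}=\mathbb Ee^{\theta\|r\|^2}=\prod_jM(\sigma,tw_j,p_j)=e^{nJ(\sigma,t)+o(n)}. \tag{12}$$

Differentiating (3), and using $e^{(\sigma^2-1)\tau^2/2}\varphi(\sigma\tau)=\varphi(\tau)$, we obtain
$$\partial_\tau M=(\sigma^2-1)e^{(\sigma^2-1)\tau^2/2}\,\Gamma_p(\sigma\tau),\qquad\Gamma_p(\lambda)=\lambda\big[p+2(1-p)Q(\lambda)\big]-2(1-p)\varphi(\lambda). \tag{13}$$
Likewise $D'(t)=2\int f\,\Gamma_p(tf)$.

Since $\int(1-p)f>0$, both $D$ and $J(\sigma,\cdot)$, for $\sigma>1$, have negative derivative at $0$. Both tend to infinity with $t$, because $\int pf>0$ and $M\ge\max\{1,pe^{(\sigma^2-1)\tau^2/2}\}$. So each has a positive minimizer, and $\alpha_c<D(0)=1$.

Put $\Lambda(\zeta)=\min_{t\ge0}J(e^\zeta,t)$ for $\zeta\ge0$.

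**Lemma 6.** *(a) If $\kappa_n\ge0$ and $\kappa_n\to0$, then $\frac1n\log\mathbb Ee^{\zeta V_{\kappa_n}}\to\Lambda(\zeta)$ for every $\zeta\ge0$.*

*(b) For every $\varepsilon>0$ there is $\kappa>0$ such that $\mathbb P(V_\kappa\ge(\alpha_c-\varepsilon)n)\to1$.*

*Proof.* Fix $\sigma=e^\zeta$. Let $t>0$ minimize $J(\sigma,\cdot)$ if $\sigma>1$, and minimize $D$ if $\sigma=1$. For any closed convex cone,
$$\|\Pi_{\mathcal C}g\|^2=\max_{h\in\mathcal C}\big(2\langle g,h\rangle-\|h\|^2\big).$$
On $\mathcal C_\kappa$ we have $\langle g,h\rangle\le\langle r,h\rangle+t\ell(h)\le\langle r,h\rangle$. Therefore
$$\|\Pi_{\mathcal C_\kappa}g\|^2\le\|r\|^2. \tag{14}$$

Let $\mathbb P_\sigma$ be the law of $(S,g)$ reweighted by a density proportional to $e^{\theta\|r\|^2}$. We claim that for every $\varepsilon>0$ there is $\kappa>0$ with
$$\mathbb P_\sigma\big(\|\Pi_{\mathcal C_\kappa}g\|^2\ge\|r\|^2-\varepsilon n\big)\to1. \tag{15}$$

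Under $\mathbb P_\sigma$ the coordinates remain independent. The $r_j$ have uniformly bounded fourth moments, since $\theta<\frac12$. Also $\mathbb P_\sigma(j\in S)\ge p_j$, since $(g-\tau)^2\ge(|g|-\tau)_+^2$.

We have $\partial_t\|r\|^2=-2\ell(r)$. Hence $\frac1n\mathbb E_\sigma\ell(r)$ tends to $-\partial_tJ(\sigma,t)/(2\theta)$ if $\sigma>1$, and to $-D'(t)/2$ if $\sigma=1$. Both limits are zero by the choice of $t$.

Put $d=\int pf$ and fix $0<\iota<d/(4W)$. By Chebyshev's inequality, $\ell(r)/n\to0$ in $\mathbb P_\sigma$-probability. For a large enough constant $L$, the same inequality shows that with $\mathbb P_\sigma$-probability tending to one,
$$\sum_{j\in S}w_j\ge dn/2,\qquad\|r^L-r\|\le\iota^2\sqrt n,$$
where $r^L$ is $r$ with its entries clipped to $[-L,L]$.

Take $h=r^L-\iota\mathbf 1_S$. With probability tending to one, $\|h-r\|\le2\iota\sqrt n$ and
$$\ell(h)\le\ell(r)+W\iota^2n-\iota dn/2\le-\iota dn/4.$$
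Since $\|h\|_\infty\le L+1$, this puts $h$ in $\mathcal C_\kappa$ for $\kappa=\iota d/(4(L+1))$. Using $\langle g-r,r\rangle=t\ell(r)$ and $\|g-r\|\le tW\sqrt n$, we get
$$
\begin{aligned}
2\langle g,h\rangle-\|h\|^2&=\|r\|^2+2t\ell(r)+2\langle g-r,h-r\rangle-\|h-r\|^2\\
&\ge\|r\|^2+2t\ell(r)-(4tW\iota+4\iota^2)n.
\end{aligned}
$$
Taking $\iota$ small proves (15).

For (a), Lemma 5(i) and (12) give
$$\mathbb Ee^{\zeta V_{\kappa_n}}=e^{n\Lambda(\zeta)+o(n)}\ \mathbb E_\sigma\exp\Big(\theta\big(\|\Pi_{\mathcal C_{\kappa_n}}g\|^2-\|r\|^2\big)\Big).$$
The cones grow as $\kappa$ decreases, so (14) and (15) show that the last factor is $e^{-o(n)}$.

For (b), take $\sigma=1$. Then $\mathbb P_\sigma=\mathbb P$, and $\|r\|^2/n\to\alpha_c$ in probability. A chi-square variable with $V\le n$ degrees of freedom has conditional mean $V$ and conditional variance at most $2n$. So (b) follows from (15) and Lemma 5(i). ∎

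*Proof of Theorem 3.* We first record three properties of $\Lambda$.

1. *It is convex, and differentiable on $(0,\infty)$.* Convexity follows from Lemma 6(a). At each $\zeta>0$, a smooth function $\zeta'\mapsto J(e^{\zeta'},t)$ touches $\Lambda$ from above. For a convex function this implies differentiability.
2. *It satisfies $\Lambda(0)=0$ and $\Lambda'(0+)=\alpha_c$.* The derivative of $J(e^\zeta,t)$ at $\zeta=0$ is $D(t)$, which gives the upper bound. Jensen's inequality gives $J(\sigma,t)\ge\theta D(t)\ge\theta\alpha_c$, and hence the lower bound.
3. *It satisfies $\Lambda(\zeta)\ge\zeta-C_2$ for a constant $C_2$.* With probability tending to one, $\sum_{j\in S}w_j\ge dn/2$. In that case $g\in\mathcal C_0$ whenever $g_j\le-1$ on $S$ and $|g_j|\le d/(2W)$ off $S$. By Lemma 5(ii), $\mathbb P(V_0=n)\ge e^{-C_2n}$ for large $n$. Apply Lemma 6(a) with $\kappa_n=0$.

Now $\psi(\alpha)=\inf_{\zeta\ge0}\{\Lambda(\zeta)-\alpha\zeta\}$. It is finite and concave on $(0,1)$, hence continuous, and it vanishes exactly when $\alpha\le\alpha_c$. For $\alpha_c<\alpha<1$, the infimum is attained at some $\zeta>0$ with $\Lambda'(\zeta)=\alpha$.

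To prove (a), let $\kappa_n\to0$ and write $V=V_{\kappa_n}$. Take $\max(\alpha,\alpha_c)<\alpha'<1$, and $\zeta>0$ with $\Lambda'(\zeta)=\alpha'$. Reweight the law of $V$ by $e^{\zeta V}$. By Lemma 6(a) and Chernoff's bound, $V/n\to\alpha'$ in probability under the new law. Hence, for small $\iota>0$ and large $n$,
$$\mathbb P(V>m)\ge\mathbb P(|V/n-\alpha'|\le\iota)\ge\tfrac12e^{-\zeta(\alpha'+\iota)n}\,\mathbb Ee^{\zeta V}=e^{n(\psi(\alpha')-\zeta\iota)+o(n)}.$$
Let $\iota\downarrow0$, and then $\alpha'\downarrow\max(\alpha,\alpha_c)$. By Lemma 5(iii),
$$\liminf\tfrac1n\log P_n(\kappa_n)\ge\psi(\alpha). \tag{16}$$

If (a) failed for some $\varepsilon$, there would be $n_1<n_2<\cdots$ with $P_{n_k}(1/k)<e^{n_k(\psi(\alpha)-\varepsilon)}$. Setting $\kappa_n=1/k$ for $n_k\le n<n_{k+1}$ would contradict (16).

Part (b) follows from Lemmas 6(b) and 5(iii). ∎

## IV. Proof of Theorem 1

**The upper bound.** Fix $\sigma>1$, $t\ge0$ and $\varepsilon>0$. Given $x$, apply Theorem 2 with $K=tK_x$. By (2) and (12), averaging over $x$ gives
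$$\mathbb P(E)\le(q+\varepsilon)^m+\exp\big(n[J(\sigma,t)-\alpha\log\sigma+\varepsilon+o(1)]\big).$$
Let $\varepsilon\downarrow0$ and optimize over $\sigma$ and $t$. The value $\sigma=1$ corresponds to the trivial bound $\mathbb P(E)\le1$. We obtain
$$\limsup\tfrac1n\log\mathbb P(E)\le\max\{\psi(\alpha),\alpha\log q\}.$$

**The lower bound $\alpha\log q$.** The function $\ell$ is linear on vectors supported in $S$. So, by (2), any non-zero null vector supported in $S$ causes failure. Such a vector exists if a column indexed by $S$ is zero, or if two such columns coincide. Hence
$$\mathbb P(E)\ge\mathbb P(|S|\ge2)\,q^m=(1-o(1))\,q^m.$$

**From approximate to exact null vectors.** Fix $\varepsilon>0$ with $q+\varepsilon<1$. Apply Theorem 2 to the $n\times m$ matrix $A^T$ with $K=\{0\}$. Its right side becomes $(q+\varepsilon)^n+e^{\varepsilon m}\sigma^{m-n}$. Since $\alpha<1$, taking $\sigma$ large gives a constant $c_0>0$ such that the event
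$$\Omega=\{\|A^Tv\|\ge c_0\sqrt n\,\|v\|\ \text{ for all }v\in\mathbb R^m\}$$
satisfies
$$\mathbb P(\Omega^c)\le2(q+\varepsilon)^n\quad\text{for large }n. \tag{17}$$

Let $\kappa>0$ and put $\omega=\kappa c_0/(4W)$. Let $\eta\le\kappa/(2W)$ be the reciprocal of an integer. Define
$$N=\{v\in\eta\mathbb Z^n\cap[-1,1]^n:\ \ell(v)\le-\kappa n/2\},\qquad F(B)=\frac1n\min_{v\in N}\|Bv\|^2,$$
with $F=\infty$ if $N$ is empty. The set $N$ is determined by $x$ and has at most $(3/\eta)^n$ points. We have two deterministic implications:
$$\ker G\cap\mathcal C_\kappa\ne\{0\}\ \text{ and }\ \|G\|_F\le n\quad\Longrightarrow\quad F(G)\le\eta^2n, \tag{18}$$
$$\Omega\ \text{ and }\ F(A)\le\omega^2n\quad\Longrightarrow\quad E. \tag{19}$$

For (18), scale a vector of the intersection so that $\|h\|_\infty=1$, and round it by Lemma 2(a). By (1) the result lies in $N$, and its image under $G$ has norm at most $\eta n$.

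For (19), take $v\in N$ with $\|Av\|\le\omega n$, and let $h$ be its projection onto $\ker A$. On $\Omega$ we have $\|h-v\|\le\omega\sqrt n/c_0$. Thus $\ell(h)\le-\kappa n/2+W\omega n/c_0<0$, and (2) applies.

Since $\alpha<1$, the chi-square tail bound also gives $\mathbb P(\|G\|_F>n)\le e^{-c_1n^2}$ for some $c_1>0$ and large $n$.

**The lower bound $\psi(\alpha)$.** We may assume $\psi(\alpha)>\alpha\log q$, and hence $\psi(\alpha)>\log q$. Take $\varepsilon$ so small that $\log(q+\varepsilon)<\psi(\alpha)-3\varepsilon$, and take $\kappa$ from Theorem 3(a). This fixes $\omega$. Choose $b$ with $-b\omega^2<\psi(\alpha)-3\varepsilon$, and then $\eta$ with $b\eta^2\le\varepsilon$.

Lemma 1(a), with $z=0$, is uniform in $N$. We may therefore apply it given $x$ and average; when $N$ is empty, both expectations vanish. By (18) and Theorem 3(a), for large $n$,
$$\mathbb Ee^{-bF(A)}\ge e^{-o(n)}\,\mathbb Ee^{-bF(G)}\ge e^{n(\psi(\alpha)-3\varepsilon)}.$$
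By (17) and (19),
$$\mathbb Ee^{-bF(A)}\le\mathbb P(E)+2(q+\varepsilon)^n+e^{-b\omega^2n}.$$
The last two terms are exponentially smaller than $e^{n(\psi(\alpha)-3\varepsilon)}$. So $\liminf\frac1n\log\mathbb P(E)\ge\psi(\alpha)-3\varepsilon$.

Letting $\varepsilon\downarrow0$ proves (a). Part (b) follows from Theorem 3 and $q<1$.

**Failure below the threshold.** Let $\alpha<\alpha_c$, and take $\kappa$ from Theorem 3(b). By (18), $\mathbb P(F(G)\le\eta^2n)\to1$. In particular $\mathbb P(N\ne\emptyset)\to1$.

Given $x$ with $N\ne\emptyset$, testing a single point of $N$ shows that $\mathbb E[F(G)^2\mid x]\le m(m+2)$. The Cauchy–Schwarz inequality then gives
$$\mathbb E[F(G);N\ne\emptyset]\le\eta^2n+o(n).$$
By Lemma 1(b), the same bound holds for $F(A)$. Markov's inequality, (17) and (19) yield
$$\limsup\mathbb P(E^c)\le\eta^2/\omega^2.$$
Since $\omega$ does not depend on $\eta$, letting $\eta\downarrow0$ proves (c). ∎

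## V. Choosing the weight function

For $p\in(0,1]$, the function $\Gamma_p$ in (13) satisfies $\Gamma_p(0)\le0$ and $\Gamma_p'(\lambda)=p+2(1-p)Q(\lambda)\ge p$. It therefore has a unique zero $\lambda(p)\ge0$, determined by
$$p\lambda=2(1-p)\big(\varphi(\lambda)-\lambda Q(\lambda)\big).$$
This zero is continuous in $p$, and positive for $p<1$. Put $f^*(u)=\lambda(p(u))$.

These are the weights of [3, Section V] and [5]. They minimize the integrand of $D(1)$, and so give the smallest threshold. The next theorem shows that they also give the best exponent, however far $\alpha$ is from the threshold. We indicate dependence on the weights by a subscript.

**Theorem 4.** *Let $p$ be Riemann integrable, with $\inf p>0$ and $\int p<1$. Then $f^*$ satisfies Assumption 1. For every $f$ satisfying that assumption and every $\alpha\in(0,1)$,*
$$\psi_f(\alpha)\ \ge\ \psi_{f^*}(\alpha)=\inf_{\sigma\ge1}\Big\{\int_0^1\log M\big(\sigma,f^*(u)/\sigma,p(u)\big)\,du-\alpha\log\sigma\Big\}.$$
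*Hence $f^*$ minimizes $\lim\frac1n\log\mathbb P(E)$ for every $\xi$ in Theorem 1. If $\psi_{f^*}(\alpha)<0$, then $\psi_f(\alpha)=\psi_{f^*}(\alpha)$ only when $f$ is almost everywhere a positive multiple of $f^*$.*

*Proof.* The function $f^*$ is Riemann integrable because $\lambda$ is continuous on $[\inf p,1]$. It is positive on $\{p<1\}$, a set of positive measure. So Assumption 1 holds.

For $\sigma>1$, identity (13) shows that $\tau\mapsto M(\sigma,\tau,p)$ has the unique minimizer $\lambda(p)/\sigma$. Thus
$$J_f(\sigma,t)\ge J_{f^*}(\sigma,1/\sigma),$$
with equality only if $tf=f^*/\sigma$ almost everywhere. For $\sigma=1$ both sides vanish. Taking infima gives the inequality and the formula.

If $\psi_f(\alpha)=\psi_{f^*}(\alpha)<0$, then by Theorem 3 the infimum for $f$ is attained at some $\sigma>1$ and $t>0$. Equality must hold there, so $f=f^*/(\sigma t)$ almost everywhere. ∎

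## VI. Examples

**Atomless entries.** Gaussian entries, centered exponential entries, and normalized Student entries with more than two degrees of freedom all have $q=0$. They share the exponent $\psi(\alpha)$ for every $p$, $f$ and $\alpha$.

**Random signs.** Here $q=\frac12$, and the exponent is $\max\{\psi(\alpha),-\alpha\log2\}$. Each term can be the larger one.

Since $\psi$ is continuous and vanishes at $\alpha_c$, the exponent equals the Gaussian one on an interval to the right of the threshold. The same is true for every $\xi$ in Theorem 1.

For the other regime, take $p\equiv\delta$ and $f\equiv1$. For fixed $\sigma$, we have $M(\sigma,t,\delta)\to M(\sigma,t,0)$ as $\delta\to0$, and $M(\sigma,t,0)\to1$ as $t\to\infty$. Since $\sigma$ is arbitrary, $\psi(\alpha)\to-\infty$ as $\delta\to0$. So for each $\alpha$ and all sufficiently small $\delta>0$, the failure probability is $2^{-m+o(n)}$.

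## VII. Conclusion

The failure exponent of weighted $\ell_1$-minimization in the non-uniform sparse model depends on the distribution of the matrix entries only through the number $q$. The threshold does not depend on that distribution at all, and one weight function is optimal for all distributions and all compression ratios. We have not determined how fast the success probability vanishes below the threshold, or what happens when the entries have infinite variance.

## Appendix: Proofs of Lemmas 2, 3 and 4

### A. Proof of Lemma 2

(a) Round each $h_j$ independently to one of the two neighboring points of $\eta\mathbb Z$, so that $\mathbb E\tilde h_j=h_j$. Leave grid points unchanged. Then $|\tilde h_j-h_j|<\eta$, $\operatorname{Var}\tilde h_j\le\eta^2/4$, and $\mathbb P(\tilde h_j\ne0)\le|h_j|/\eta$. Consequently
$$\mathbb E\|B(\tilde h-h)\|^2\le\eta^2\|B\|_F^2/4,\qquad\mathbb E|\operatorname{supp}\tilde h|\le\|h\|_1/\eta.$$
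By Markov's inequality, the second and third requirements fail with probabilities at most $\frac14$ and $\frac12$. Some outcome therefore satisfies all three.

(b) Put $k=\lceil\gamma n\rceil$ and $R=\lfloor2n/\eta\rfloor$. After division by $\eta$, the points are integer vectors with at most $k$ non-zero entries and $\ell_1$ norm at most $R$. Their number is at most
$$\binom nk2^k\binom{R+k}k\le\Big(\frac e\gamma\cdot2\cdot\frac{3e}{\gamma\eta}\Big)^k\le\Big(\frac{45}{\gamma^2\eta}\Big)^k.\qquad∎$$

### B. Proof of Lemma 3

Suppose the lemma fails. Then there are $r_k\to0$ and unit vectors $v^{(k)}$ with $\mathbb P(|\sum_jv_j^{(k)}\xi_j|\le r_k)>q+\varepsilon$, where the $\xi_j$ are independent copies of $\xi$. Order the coordinates by decreasing modulus, padding with zeros if needed.

Along a subsequence, $v_1^{(k)}\to s_1$ and $v_2^{(k)}\to s_2$, and the tight sequence $\sum_{j\ge3}v_j^{(k)}\xi_j$ converges in law to some $R$. The whole sum converges in law to $Y=s_1\xi+s_2\xi'+R$, with independent summands. The portmanteau theorem gives $\mathbb P(Y=0)\ge q+\varepsilon$.

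If $s_2\ne0$, then also $s_1\ne0$. For every real $s$, summing over the atoms $a$ of $\xi$ and using the Cauchy–Schwarz inequality gives
$$\mathbb P(s_1\xi+s_2\xi'=s)=\sum_a\mathbb P(\xi=a)\,\mathbb P\Big(\xi=\frac{s-s_1a}{s_2}\Big)\le\sum_a\mathbb P(\xi=a)^2\le q.$$
Conditioning on $R$ shows that $\mathbb P(Y=0)\le q$.

If $s_2=0$, the Lindeberg theorem gives $R\sim N(0,1-s_1^2)$. Then $\mathbb P(Y=0)$ equals $0$ if $|s_1|<1$, and equals $\mathbb P(\xi=0)\le q$ if $|s_1|=1$. Every case gives a contradiction. ∎

### C. Proof of Lemma 4

Let $g_0\in\mathbb R$, $g'\in\mathbb R^k$ and $g\in\mathbb R^n$ be standard Gaussian, independent of each other and of $G$. Gordon's comparison [19, Lemma 3.1] states that, for every real $s$,
$$\mathbb P(X+g_0\ge s)\ge\mathbb P\Big(\|g'\|-\max_{v\in T}\langle g,v\rangle\ge s\Big).$$
For $v\in T$ we have $\langle g,v\rangle\le\operatorname{dist}(g,K)+\Delta$. Integrating the decreasing function $e^{-cs}$ gives
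$$e^{c^2/2}\,\mathbb Ee^{-cX}\le e^{c\Delta}\ \mathbb Ee^{-c\|g'\|}\ \mathbb Ee^{c\operatorname{dist}(g,K)}.$$
Now $c\operatorname{dist}(g,K)\le\theta\operatorname{dist}^2(g,K)+c^2/(4\theta)$. Since $c=2\theta\sigma\sqrt k$, we have $c^2/(4\theta)-c^2/2=k\theta$.

The density of $\|g'\|/\sqrt k$ is $e^{o(k)}s^{k-1}e^{-k(s^2-1)/2}$. Laplace's method gives
$$\frac1k\log\mathbb Ee^{-c\|g'\|}\to\max_{s>0}\Big\{\log s-\frac{s^2-1}2-(\sigma-\sigma^{-1})s\Big\}=-\log\sigma-\theta,$$
with the maximum at $s=1/\sigma$. The factors $e^{k\theta}$ and $e^{-k\theta}$ cancel, which proves the lemma. ∎
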